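# ONE-RELATOR GROUPS WHOSE MAXIMAL SUBGROUPS OF INFINITE INDEX ARE FREE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a non-solvable one-relator group whose maximal subgroups of infinite index are all free is a free group or a surface group. This answers a question of Akhmedov and Mahmudov.

## 1. INTRODUCTION

A *one-relator group* is a group with a presentation $\langle x_1,\dots,x_n\mid r\rangle$, where $n$ is finite. A *surface group* is the fundamental group of a closed surface, orientable or not, of non-positive Euler characteristic. In a free group or a surface group every subgroup of infinite index is free.

Akhmedov and Mahmudov [1, §6] asked for a characterization of the one-relator groups in which every maximal subgroup of infinite index is free. We give the following answer.

**Theorem A.** *Let $G$ be a one-relator group. Every maximal subgroup of infinite index in $G$ is free if and only if $G$ is solvable, free, or a surface group.*

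In the solvable case the condition is vacuous. Indeed, a one-relator group with no non-abelian free subgroup is cyclic or a Baumslag–Solitar group $BS(1,k)$, and all maximal subgroups of these groups have finite index (see [1]).

A subgroup of $G$ is *profinitely dense* if it maps onto every finite quotient of $G$. We shall use the following observation of Margulis and Soifer [17].

**Lemma 1.1.** *A proper profinitely dense subgroup of a finitely generated group lies in a maximal subgroup of infinite index. Conversely, every maximal subgroup of infinite index is profinitely dense.*

Margulis and Soifer proved that a finitely generated linear group has a maximal subgroup of infinite index unless it is virtually solvable. Akhmedov and Mahmudov extended this to one-relator groups. They also constructed free maximal subgroups in many one-relator groups, and gave particular examples with non-free ones.

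The analogue of Theorem A for *all* subgroups of infinite index is the surface group conjecture for one-relator groups. It was proved by Gardam, Kielak and Logan [8] for two generators and by Wilton [22] in general. Theorem A does not follow formally from it, because a subgroup of infinite index need not lie in a maximal subgroup of infinite index. For instance, the evident non-free subgroup of a strictly ascending HNN extension of a free group is the kernel of the map to $\mathbb Z$, and every maximal subgroup containing this kernel has finite index. We need non-free subgroups that leave room for ping-pong.

The question for linear groups is also raised in [1]. We do not settle it in general, but part (2) of the next theorem does so for a large class of linear groups. Part (1) is a step in the proof of Theorem A.

**Theorem B.** *Each of the following groups has a non-free maximal subgroup of infinite index:*

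1. *the mapping torus of an injective endomorphism of a free group of finite rank at least two;*
2. *a virtually compact special group that is not virtually abelian, free, or a surface group.*

A group is *2-free* if all its two-generator subgroups are free.

**Corollary C.** *Let $G$ be a non-cyclic one-relator group that has torsion or is 2-free. Unless $G$ is free or a surface group, it has both free and non-free maximal subgroups of infinite index.*

*Proof.* By [1, Theorem 2(a)], $G$ has a free maximal subgroup of infinite index. In particular $G$ is not solvable, so Theorem A provides a non-free one. □

Several ingredients come from earlier work. Profinitely dense subgroups are built by ping-pong as in [17, 9]. We put elements into ping-pong position by multiplying them on both sides by high powers, the device used by Kapovich [12] for Frattini subgroups. The alternative in Lemma 4.1 is modelled on the analysis of Minasyan and Osin [18]. The hyperbolic cases rest on Wilton's theorem [22], and the strictly ascending case on Mutanguha's relative immersions [19].

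## 2. Preliminary facts about maximal subgroups

Let $G$ act by homeomorphisms on a Hausdorff space $Z$. An element $u\in G$ is *north–south* if it has two distinct fixed points $u^\pm$ such that, for any neighborhoods $O^\pm$ of $u^\pm$, we have $u^M(Z\setminus O^-)\subseteq O^+$ for all large $M$. We call the action *rich* if every nonempty open set contains both fixed points of some north–south element. A nonempty open set $U$ is *wandering* for $H\le G$ if $hU\cap U=\varnothing$ for every $h\in H$ that acts non-trivially on $Z$.

**Proposition 2.1.** *Let $G$ be finitely generated, with a rich action on $Z$. If $H\le G$ has a wandering set, then $H$ lies in a maximal subgroup of infinite index.*

*Proof.* Let $U$ be wandering. Richness implies that $Z$ has no isolated points. So $U$ contains pairwise disjoint nonempty open sets $W,V_1^\pm,V_2^\pm,\dots$ and a point $z$ lying in none of them. List all cosets of normal subgroups of finite index in $G$ as $s_1N_1,s_2N_2,\dots$.

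Fix $i$. Choose a north–south element $v$ with fixed points in $V_i^-$, and then one, $u$, with fixed points in $V_i^+\setminus\{s_iv^+\}$. Take disjoint neighborhoods $O$ of $s_iv^+$ and $O'$ of $u^-$. For a large multiple $M$ of $[G:N_i]$ we have
$$v^M(Z\setminus V_i^-)\subseteq s_i^{-1}O,\qquad u^M(Z\setminus O')\subseteq V_i^+.$$
Hence $g_i:=u^Ms_iv^M$ lies in $s_iN_i$, and
$$g_i^{\epsilon}(Z\setminus V_i^{-\epsilon})\subseteq V_i^{\epsilon}\qquad(\epsilon=\pm1).\tag{1}$$
The subgroup $D:=\langle H,g_1,g_2,\dots\rangle$ is profinitely dense.

**Claim.** The orbit $Dz$ misses $W$.

Every element of $D$ acts on $Z$ as a product
$$h_kg_{i_k}^{\epsilon_k}h_{k-1}\cdots h_1g_{i_1}^{\epsilon_1}h_0,\qquad h_j\in H,$$
with no subword $g_i^{-\epsilon}hg_i^{\epsilon}$ in which $h$ acts trivially. Apply this product to $z$ from right to left. Each $h_j$ either acts trivially or takes $U$ into its complement. By (1) and induction, the point lies in $V_{i_j}^{\epsilon_j}$ just after $g_{i_j}^{\epsilon_j}$ is applied. So the final point is $z$, or lies in some $V_i^\pm$, or lies outside $U$. This proves the Claim.

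The orbit $Gz$ meets $W$, since we may apply a high power of a north–south element with fixed points in $W$. Thus $D\neq G$, and Lemma 1.1 applies. □

An action on a simplicial tree is of *general type* if it preserves no point, end or line. For a minimal action of general type, every half-tree contains the axis of a hyperbolic element, and every finite path lies on such an axis. In particular, the action on the space of ends is rich. The action of a non-elementary hyperbolic group on its boundary is also rich.

Call a group *cubulated* if it is the fundamental group of a compact non-positively curved cube complex. Wilton [22, Theorem A] proved that a cubulated hyperbolic group that is neither free nor a surface group has a one-ended quasiconvex subgroup of infinite index.

**Lemma 2.2.** *Let $G$ be a non-elementary hyperbolic group that is neither free nor a surface group. If $G$ has torsion or is virtually cubulated, then $G$ has a non-free maximal subgroup of infinite index.*

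*Proof.* We first find a non-free quasiconvex subgroup $H$ of infinite index. If $G$ has torsion, take a non-trivial finite subgroup. Otherwise no subgroup of finite index is free or a surface group, since both classes are closed under torsion-free finite extensions. Wilton's theorem, applied to a cubulated subgroup of finite index, then gives $H$.

The limit set $\Lambda H$ is a proper closed subset of $\partial G$, and $H$ acts properly discontinuously on its complement.

An element acting non-trivially on $\partial G$ has a nowhere dense fixed set. This is clear for elements of infinite order. For an element of finite order, the fixed set is the limit set of its centralizer. The centralizer is quasiconvex, so this limit set is nowhere dense or all of $\partial G$.

By Baire's theorem, some point outside $\Lambda H$ is moved by every element of $H$ that acts non-trivially. A small neighborhood of this point is wandering, and Proposition 2.1 applies. □

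A group is *large* if a subgroup of finite index maps onto a non-abelian free group.

**Lemma 2.3.** *Let $G$ be finitely generated and large, and let $x,y\in G$. For some $N\ge1$, a maximal subgroup of infinite index contains $x^N$ and $y^N$. In particular, if $G$ contains $\mathbb Z^2$, then it has a non-free maximal subgroup of infinite index.*

*Proof.* By a theorem of Olshanskii and Osin [20], $G/\langle\langle x^N,y^N\rangle\rangle$ is large for some $N\geq1$. A finitely generated large group has a maximal subgroup of infinite index [1, §2]. Take its preimage in $G$. □

**Lemma 2.4.** *Let $G$ be a non-solvable torsion-free one-relator group. Suppose that an infinite cyclic subgroup $C\le G$ meets each of its conjugates non-trivially. Then $G$ has a non-free maximal subgroup of infinite index.*

*Proof.* The commensurator of an infinite cyclic subgroup of a free group is cyclic. It therefore suffices to find a non-cyclic maximal subgroup of infinite index that meets $C$ non-trivially.

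Since $G$ has cohomological dimension at most two, it is a generalized Baumslag–Solitar group by Kropholler's theorem [13, Theorem C]. A non-solvable generalized Baumslag–Solitar group is large or maps onto
$$Q=\langle a,t\mid ta^pt^{-1}=a^q\rangle,\qquad |p|,|q|\ge2,\quad \gcd(p,q)=1.$$
This is shown in [1, §3, case (ii)], following [6].

If $G$ is large, Lemma 2.3 gives a maximal subgroup of infinite index meeting $C$. It is not cyclic, because it is profinitely dense and $G$ has non-cyclic finite quotients.

Suppose that $G$ maps onto $Q$. Put $s=tat^{-1}at$ and $D=\langle a,s\rangle\le Q$. In a finite quotient of $Q$ the elements $a^p$ and $a^q$ have the same order, so the order of $a$ is prime to $pq$. There $\langle a\rangle$ is normal and $s\in\langle a\rangle t$. Hence $D$ is profinitely dense.

To see that $D\neq Q$, let $a$ act on the right on a countable set, with infinitely many orbits of each finite length and no infinite orbits. Both $a^p$ and $a^q$ then have this same cycle type. Choose points $x,y,y'$ whose $a$-orbits have lengths $1,|q|,|p|$ respectively. The assignment
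$$xt=y',\qquad yt=y'a,\qquad (ya)t=x$$
takes three distinct fixed points of $a^q$ to three distinct fixed points of $a^p$. It therefore extends to a permutation $t$ with $ta^p=a^qt$. In the resulting action of $Q$, the point $x$ is fixed by $a$ and $s$ but not by $t$.

So $D$ lies in a maximal subgroup $M<Q$ of infinite index. This subgroup is not cyclic, since $a$ has infinite order and $t$-exponent $0$, while $s$ has $t$-exponent $1$.

The image of $C$ in $Q$ is commensurated. It is elliptic in the Bass–Serre tree of $Q$, since otherwise $Q$ would preserve its axis. As $\langle a\rangle$ is commensurated, a subgroup of finite index in $C$ maps into $\langle a\rangle$. The preimage of $M$ is the required subgroup. □

*Proof of Theorem B(2).* A virtually compact special group that is not virtually abelian is large [2]. If it contains $\mathbb Z^2$, apply Lemma 2.3. Otherwise it is hyperbolic [7], and Lemma 2.2 applies. □

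## 3. Mapping tori of free groups

Let $F$ be a free group of finite rank at least two, let $\phi:F\to F$ be injective, and put
$$G=\langle F,t\mid tgt^{-1}=\phi(g),\ g\in F\rangle.$$
Define $\varepsilon:G\to\mathbb Z$ by $\varepsilon(t)=1$ and $\varepsilon(F)=0$. Its kernel is the increasing union of the free groups $F_k=t^{-k}Ft^k$. If $\varepsilon(g)=k>0$, then $t^lgt^{-l}\in Ft^k$ for all large $l$.

We call $\phi$ *fully irreducible* if no positive power of $\phi$ maps a non-trivial proper free factor into a conjugate of itself. We recall the following known facts.

**Proposition 3.1.**

1. *If $G$ is not hyperbolic, it contains $BS(1,d)$ for some $d\ge1$* [19]. *If in addition $\phi$ is an automorphism, then $G$ contains $\mathbb Z^2$* [4] *and is large* [5].
2. *If $G$ is hyperbolic and $\phi$ is an automorphism or is fully irreducible, then $G$ is cubulated* [10, 11].
3. *If $\phi$ is not surjective, there is a minimal simplicial $F$-tree $T$, with trivial edge stabilizers and no global fixed point, and an injective map $f:T\to T$ with $f(gx)=\phi(g)f(x)$, such that for every edge $e$ the length of $f^j(e)$ tends to infinity* [19].

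The map in (3) is what Mutanguha calls an expanding relative immersion. The action of $F$ on $T$ is of general type. We take the vertices of $T$ to be its branch points, so that $f$ sends vertices to vertices. We give the edges length one and make $f$ linear on each edge.

There are finitely many orbits of edges, so for some $J$ no $f^J(e)$ is a single edge. Then $f^J$ has slope at least two almost everywhere. Consequently
$$\operatorname{length}f^j(I)\to\infty\quad\text{for every non-degenerate arc }I\subseteq T.\tag{2}$$

Assume for now that $\phi$ is not surjective. Let
$$T_\infty=(T\times\mathbb N)/\big((x,k)\sim(f(x),k+1)\big).$$
The group $G$ acts on $T_\infty$ by $g(x,k)=(\phi^k(g)x,k)$ for $g\in F$, and $t(x,k)=(f(x),k)$. Identify $T$ with $T\times\{0\}$. Then $T_\infty$ is the increasing union of the trees $T_k=t^{-k}T$, and $F_k$ acts on $T_k$ as $F$ acts on $T$.

Any two points of $T_\infty$ are joined by a unique arc, lying in some $T_k$, and $G$ preserves arcs. A *direction* at $p$ is an equivalence class of $T_\infty\setminus\{p\}$ for the relation $p\notin[x,y]$. A *branch point* is a point with at least three directions.

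Let $Z=\bigcup_k\partial T_k$. Give $Z$ the topology generated by the sets $Z(C)$ of ends represented by rays in a direction $C$. This topology is Hausdorff. A basis of neighborhoods of an end $\xi$ is given by the directions containing $\xi$ at the points of a ray to $\xi$. Hence every hyperbolic element of $F_k$ is north–south on $Z$. Every direction contains a half-tree of some $T_k$, and so contains an axis. The action of $G$ on $Z$ is therefore rich.

**Lemma 3.2.** *Suppose that $H\le G$ preserves a nonempty convex set $S\subseteq T_\infty$ that does not contain $T$. Then $H$ has a wandering set in $Z$.*

*Proof.* We begin with three observations.

(a) *An element of $\ker\varepsilon$ fixing a point and a direction at that point is trivial.* For large $k$ it lies in $F_k$ and fixes an edge of $T_k$.

(b) *An element $g$ with $\varepsilon(g)\ne0$ maps no non-degenerate arc onto itself.* After inverting and conjugating, we may assume that the arc lies in $T$ and that $g\in Ft^k$ with $k>0$. Then $g^j$ acts on $T$ as $f^{jk}$ followed by an isometry, and (2) applies.

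(c) *Every non-degenerate arc contains a branch point in its interior.* This follows from (2).

Let $\bar S$ consist of $S$ and all points $x$ with $(x,y]\subseteq S$ for some $y\in S$. This set is convex and $H$-invariant. The interior of any arc in $\bar S$ lies in $S$. Since $T$ has no leaves, some point $p\in T$ lies outside $\bar S$.

Let $w$ be the first point of $\bar S$ on an arc from $p$ to $S$, and let $C$ be the direction at $w$ containing $p$. Then $C\cap\bar S=\varnothing$. By convexity of $\bar S$, each $h\in H$ either satisfies $hC\cap C=\varnothing$ or fixes both $w$ and $C$. By (a), the stabilizer of $C$ in $H$ embeds in $\mathbb Z$. If it is trivial, then $Z(C)$ is wandering.

Otherwise let $g$ generate this stabilizer, and pick $x\in C$. The arcs $[w,x]$ and $[w,g^{-1}x]$ share a non-degenerate initial arc. By (c), this arc contains a branch point $q\neq w$. Both $q$ and $gq$ lie on $[w,x]$, and they are distinct by (b). Replacing $g$ by its inverse if necessary, we have $q\in(w,gq)$.

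The points $g^jq$, $j\in\mathbb Z$, now lie in order along the set $R=\bigcup_j[g^jq,g^{j+1}q]\subseteq C$. Let $U$ be a direction at $q$ containing neither $w$ nor $gq$. The sets $g^jU\subseteq C$ are directions at distinct points of $R$, each disjoint from $R$. They are therefore pairwise disjoint, and $Z(U)$ is wandering for $H$. □

**Lemma 3.3.** *Let $\phi$ be non-surjective, let $s\in Ft^k$ with $k>0$, and put $\psi(g)=sgs^{-1}$ for $g\in F$. Let $A\le F$ be non-trivial, finitely generated and closed under taking roots. Suppose that $\psi(A)\le A$ and that no $\psi^j(F)$ is contained in $A$. Then $G$ has a non-free maximal subgroup of infinite index.*

*Proof.* Put $H=\langle A,s\rangle$. We use Takahasi's theorem [21]: an ascending chain of subgroups of bounded finite rank in a free group stabilizes. If $H$ were free, the chain $s^{-j}As^j$ would stabilize. Then $A$ would be a non-trivial finitely generated normal subgroup of $H$, and so would have finite index. This is impossible, since $\varepsilon(A)=0\ne\varepsilon(s)$. Thus $H$ is not free.

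By Lemma 3.2 and Proposition 2.1, it remains to find an $H$-invariant convex set that does not contain $T$.

If $A$ fixes a vertex $v$ of $T$, then $\psi(A)$ fixes both $v$ and $sv\in T$. Edge stabilizers are trivial, so $sv=v$. In this case take $S=\{v\}$.

Otherwise let $T_A\subseteq T$ be the union of the axes of the hyperbolic elements of $A$. This is a subtree with finitely many $A$-orbits of edges, say $N$. The element $s$ takes the axis of $a\in A$ to that of $\psi(a)$, so $sT_A\subseteq T_A$. Hence
$$S=\bigcup_{j\ge0}s^{-j}T_A$$
is an increasing union, and it is convex and $H$-invariant.

Suppose that $T\subseteq S$. Fix $g\in F$ and an edge $e$ of $T$. For large $j$, the element $s^j$ maps all of $e,ge,\dots,g^Ne$ into $T_A$. Let $e'$ be an edge of the path $s^je$. The $N+1$ edges $\psi^j(g)^ie'$, $0\le i\le N$, lie in $T_A$, so two of them are in the same $A$-orbit. As edge stabilizers are trivial, a positive power of $\psi^j(g)$ lies in $A$. Therefore $\psi^j(g)\in A$.

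Applying this to a basis of $F$ gives $\psi^j(F)\le A$ for large $j$, contrary to the hypothesis. □

*Proof of Theorem B(1).* Write $G$ as a mapping torus with $F$ of least possible rank. This rank is at least two, since $G$ is not solvable.

No $\phi^N(F)$ lies in a proper free factor. Indeed, suppose that $\phi^N(F)\le A'$ for a proper free factor $A'$, with $N\ge1$ minimal. Then $\phi^{-1}(A')$ is a free factor containing $\phi^{N-1}(F)$, so it equals $F$. Thus $\phi(F)\le A'$, and $G$ is the mapping torus of $\phi|_{A'}$. This contradicts the choice of $F$.

Suppose first that $G$ is hyperbolic and that $\phi$ is an automorphism or is fully irreducible. Since $\chi(G)=0$ and $G$ is not solvable, $G$ is neither free nor a surface group. Proposition 3.1(2) and Lemma 2.2 finish this case.

If $\phi$ is an automorphism and $G$ is not hyperbolic, use Proposition 3.1(1) and Lemma 2.3.

In the two remaining cases $\phi$ is not surjective. If $\phi$ is not fully irreducible, there are a non-trivial proper free factor $A$ and an element $s\in Ft^k$, $k>0$, with $sAs^{-1}\le A$. By the second paragraph of this proof, no $s^jFs^{-j}$ lies in $A$. So Lemma 3.3 applies.

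Finally, suppose that $G$ is not hyperbolic. It contains some $BS(1,d)$, on which $\varepsilon$ is non-trivial because $\ker\varepsilon$ is locally free. This subgroup has elements $x\neq1$ and $s$ with
$$\varepsilon(x)=0<\varepsilon(s),\qquad sx^as^{-1}=x^b\quad\text{for some }a,b\ne0.$$
After conjugating by a power of $t$, we have $x\in F$ and $s\in Ft^k$. Let $A$ be the maximal cyclic subgroup of $F$ containing $x$. Then $sAs^{-1}\le A$, and Lemma 3.3 applies again. □

## 4. One-relator groups

We refer to [16] for the classical theory of one-relator groups. Let $G$ be a non-solvable torsion-free one-relator group with non-trivial relator, and let $\varepsilon:G\to\mathbb Z$ be an epimorphism. After a change of free basis,
$$G=\langle t,x_1,\dots,x_{n-1}\mid r\rangle,\qquad \varepsilon(t)=1,\quad\varepsilon(x_i)=0.$$
Put $x_{i,j}=t^jx_it^{-j}$. A conjugate of $r$ is a cyclically reduced word $r'$ in the $x_{i,j}$ in which the least second index is $0$ and the greatest is $m\geq0$. Set
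$$V=\langle x_{i,j},\ 0\le j\le m\mid r'\rangle,\qquad A=\langle x_{i,j}:0\le j<m\rangle,\qquad B=\langle x_{i,j}:0<j\le m\rangle.$$
The Magnus subgroups $A$ and $B$ of $V$ are free on the listed generators. The group $G$ is the HNN extension of $V$ with $tAt^{-1}=B$. The kernel of $\varepsilon$ is the amalgam of the groups $t^jVt^{-j}$, $j\in\mathbb Z$, along a line. Put
$$K=\langle x_{i,j}:j\ge0\rangle .$$

In the next three lemmas we assume that $A\ne V\ne B$. The action of $G$ on the Bass–Serre tree $X$ is then minimal and of general type. Let $v$ be the vertex corresponding to $V$. Stabilizers of paths are understood pointwise.

**Lemma 4.1.** *Either some finite path in $X$ has trivial stabilizer, or some infinite cyclic subgroup of $G$ meets each of its conjugates non-trivially.*

*Proof.* Assume that no finite path has trivial stabilizer. Choose $h\in V\setminus A$. By Bagherzadeh's theorem [3], the intersection of a Magnus subgroup with its conjugate by an element outside it is cyclic. So $C=A\cap hAh^{-1}$ is cyclic. It is the stabilizer of a path $\gamma$ of length two, and hence it is infinite.

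Let $g\in G$, and let $Y$ be the vertex set of $\gamma\cup g\gamma$. The path $\gamma$ lies on the axis of a hyperbolic element. Translating far along this axis, we obtain a translate $\gamma'$ of $\gamma$ with an endpoint $q$ such that $[y,q]\supseteq\gamma'$ for all $y\in Y$.

The stabilizers of the finitely many paths $[y,q]$ are non-trivial subgroups of the infinite cyclic stabilizer of $\gamma'$. Their intersection is therefore non-trivial. It fixes $Y$, so it lies in $C\cap gCg^{-1}$. □

**Lemma 4.2.** *If some finite path $\gamma$ in $X$ has trivial stabilizer, then $K$ lies in a maximal subgroup of infinite index.*

*Proof.* Give the vertex $gv$ height $\varepsilon(g)$. Let $S$ be the component containing $v$ of the subforest spanned by the vertices of non-negative height. The groups $t^jVt^{-j}$, $j\ge0$, preserve heights and fix the vertices $t^jv\in S$. Hence $K$ preserves $S$. Since $t^{-1}v\notin S$, some half-tree is disjoint from $S$.

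Let $g$ be a hyperbolic element whose axis contains $\gamma$. Every $G$-orbit of ends is dense. So after translating $\gamma$ and conjugating $g$, we may assume that $g^+$ is an end of this half-tree. The ray from $S$ to $g^+$ contains $g^j\gamma$ for large $j$. Choose an edge $e$ on this ray beyond one such translate, and let $U$ be the half-tree beyond $e$.

For $h\in K$, the edges $e$ and $he$ are equally far from $S$. Thus $hU\cap U\neq\varnothing$ forces $he=e$. In that case $h$ fixes the path from $e$ to $S$, and so $h=1$. The set of ends of $U$ is therefore wandering for $K$, and Proposition 2.1 applies. □

**Lemma 4.3.** *If $n=2$, then $K$ is not free.*

*Proof.* Let $K_j=\langle V,tVt^{-1},\dots,t^jVt^{-j}\rangle$. This is an amalgam of $j+1$ copies of $V$ over $j$ copies of $A$. The chain $K_0<K_1<\cdots$ is strictly increasing, because $A\ne V$.

The torsion-free one-relator group $V$ has $m+1$ generators and a non-trivial relator, so $\chi(V)=1-m=\chi(A)$. Therefore $\chi(K_j)=1-m$ for every $j$. If $K$ were free, every $K_j$ would have rank $m$, contradicting Takahasi's theorem. □

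Recall that the *primitivity rank* $\pi(r)$ of a non-primitive element $r\ne1$ of a free group $F$ is the least rank of a subgroup of $F$ in which $r$ is a non-primitive element. It equals $1$ exactly when $r$ is a proper power. We need two results about $G=F/\langle\langle r\rangle\rangle$.

**Proposition 4.4.**

1. *If $\pi(r)=2$, there is a subgroup $L\le F$ of rank two, containing $r$ as a non-primitive element, such that $L/\langle\langle r\rangle\rangle_L$ embeds in $G$ by the natural map* (Louder and Wilton [15]).
2. *If $\pi(r)\ge3$, then $G$ is hyperbolic and virtually compact special* (Linton [14], together with [15]).

*Proof of Theorem A.* We saw in Section 1 that solvable one-relator groups, free groups and surface groups have the stated property. Let $G=F/\langle\langle r\rangle\rangle$ be none of these, and let $n$ be the rank of $F$. Then $n\ge2$, the relator $r$ is neither trivial nor primitive, and $G$ contains a non-abelian free group. We must find a non-free maximal subgroup of infinite index.

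If $\pi(r)=1$, then $G$ has torsion and is hyperbolic by Newman's spelling theorem. If $\pi(r)\ge3$, then $G$ is hyperbolic and virtually cubulated by Proposition 4.4(2). In both cases Lemma 2.2 applies.

Suppose now that $\pi(r)=2$, so that $G$ is torsion-free. We choose an epimorphism $\varepsilon:G\to\mathbb Z$ as follows. If $n=2$, any epimorphism will do. If $n\ge3$, let $L$ be as in Proposition 4.4(1). Since $L$ has rank two, some epimorphism $F\to\mathbb Z$ vanishes on $L$. It kills $r$, and we let $\varepsilon$ be the induced map.

Consider the splitting of $G$ associated with $\varepsilon$. If $A=V$ or $B=V$, then $G$ is the mapping torus of an injective endomorphism of a finitely generated free group. This free group has rank at least two, since $G$ is not solvable, and Theorem B(1) applies.

We may therefore assume that $A\ne V\ne B$. If an infinite cyclic subgroup meets each of its conjugates non-trivially, we are done by Lemma 2.4. Otherwise Lemmas 4.1 and 4.2 show that $K$ lies in a maximal subgroup $M$ of infinite index.

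**Claim.** The group $K$ is not free.

For $n=2$ this is Lemma 4.3. For $n\ge3$, the group $P=L/\langle\langle r\rangle\rangle_L$ is a finitely generated subgroup of
$$\ker\varepsilon=\bigcup_{N\geq0}t^{-N}Kt^N.$$
So a conjugate of $P$ lies in $K$. By Whitehead's theorem $P$ is not free, because $r$ is non-trivial and non-primitive in $L$. This proves the Claim.

Thus $M$ is not free, and Theorem A is proved. □
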